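\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{exam}[lema]{Example}
\newtheorem{problem}[lema]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Abelian integrals on unbalanced zero-cycles]{A Short Proof of the Vanishing Theorem for Abelian Integrals on Unbalanced Zero-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z_i(t)$ be the roots of $f(z)=t$, where $f$ is a polynomial of degree $m$. \'Alvarez, Bravo and Marde\v si\'c described the polynomials $g$ for which $\sum n_ig(z_i(t))$ vanishes identically, when the cycle $\sum n_iz_i(t)$ is unbalanced. Their proof and the later one of Gavrilov and Pakovich rest on the classification, due to Pakovich and Muzychuk, of the rational invariant subspaces of a permutation group containing a full cycle.

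We give a short self-contained proof which needs no classification, no structure theory of Schur rings and no Puiseux expansions. A congruence modulo $p$ splits one projection matrix into a sum of terms indexed by the primes $p$ dividing $m$. Each term carries $g$ to a solution having a composition factor in common with $f$.
\end{abstract}

\subjclass[2020]{34C07, 34C08, 12E05, 20B05}
\keywords{Abelian integral, zero-cycle, tangential center, monodromy group, polynomial decomposition}

\maketitle

\section{Introduction}

Gavrilov and Movasati \cite{GM} proposed Abelian integrals of dimension zero as an algebraic model for the integrals which arise in perturbations of planar Hamiltonian systems. This note concerns their identical vanishing in the polynomial case.

\begin{defi}
Let $f\in\C[z]$ have degree $m\geq1$, and let $z_1(t),\ldots,z_m(t)$ be the branches of $f^{-1}$ near a regular value $t_0$. A \emph{cycle} of $f$ is a formal sum
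\[
C(t)=\sum_{i=1}^m n_iz_i(t),\qquad n_i\in\Z,\qquad \sum_{i=1}^m n_i=0.
\]
It is \emph{trivial} when all the $n_i$ are zero. The \emph{Abelian integral} of $g\in\C[z]$ along $C(t)$ is the function
\[
\int_{C(t)}g=\sum_{i=1}^m n_ig(z_i(t)).
\]
\end{defi}

\begin{problem}[Tangential center problem]\label{problem}
Given $f$ and $C(t)$, find all $g\in\C[z]$ such that
\begin{equation}\label{eq:null}
\int_{C(t)}g\equiv0.
\end{equation}
\end{problem}

The main theorem of \'Alvarez, Bravo and Marde\v si\'c \cite{ABM} solves Problem~\ref{problem} for totally unbalanced cycles, and reduces the unbalanced case to the balanced one. We recall it in Section~\ref{sec:main}. Our purpose is to give it a simpler proof.

The proof in \cite{ABM} imports two results from the solution of the polynomial moment problem by Pakovich and Muzychuk \cite{PM}. One is a lemma on subseries of Puiseux expansions. The other, which contains the difficulty, describes all the subspaces of $\Q^m$ invariant under a permutation group with an $m$-cycle. It is obtained by means of Schur rings, and is closely tied to Muzychuk's classification \cite{M} of the rational Schur rings over cyclic groups. Gavrilov and Pakovich \cite{GP} went on to treat arbitrary cycles, again quoting this description and using Puiseux expansions. The inductive solution in \cite{ABM2} takes the theorem of \cite{ABM} as an input.

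We use neither result. We consider the orthogonal projection $E$ onto the space of vectors annihilated by $C(t)$ and by its analytic continuations. In Section~\ref{sec:matrices} we show that $E$ is a scalar matrix plus one matrix for each prime $p\mid m$, whose rows repeat with period $m/p$. The scalar is zero if the cycle is unbalanced. In Section~\ref{sec:decomp} we show that the other terms yield polynomials which share a right composition factor with $f$. The theorem is deduced in Section~\ref{sec:proof}.

The tools are classical. The congruence in Lemma~\ref{lem:prime} is the one behind the multiplier theorems of Schur \cite{S}, \cite[Theorem~23.9]{W}. Its combination with the cosets of a subgroup of order $p$ comes from Wielandt's proof of Schur's theorem on primitive groups \cite[Theorem~25.4]{W}; see also \cite[Section~5]{Wil}. Proposition~\ref{prop:split} is a weak form of the classification in \cite{M}, and the arguments of Section~\ref{sec:decomp} are standard ones, found in \cite{PM,GP}. What we add is that this weak form is enough when it is applied directly to $E$, and that it follows from removing one prime at a time by the identity \eqref{eq:step}. No blocks, divisor lattices or irreducible subspaces have to be determined.

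\section{Main Results}\label{sec:main}

Continuation along loops which avoid the critical values of $f$ permutes the branches $z_i(t)$. The permutations obtained form the \emph{monodromy group} $G_f$. A large counter-clockwise circle gives an $m$-cycle, whose conjugacy class in $G_f$ is denoted by $\Gamma_m(f)$. Let $\epsilon$ be a primitive $m$-th root of unity. The following notions are those of \cite{ABM}.

\begin{defi}
The cycle $C(t)$ is \emph{unbalanced} if
\[
\sum_{k=1}^m n_{i_k}\epsilon^k\neq0\quad\text{for some }(i_1,\ldots,i_m)\in\Gamma_m(f),
\]
and \emph{balanced} otherwise.

If $f=f_0\circ h$ with $f_0,h\in\C[z]$, the \emph{projected cycle} $h(C(t))$ is the cycle of $f_0$ obtained from $\sum n_ih(z_i(t))$ by collecting equal branches. The cycle $C(t)$ is \emph{totally unbalanced} if each of its projected cycles is trivial or unbalanced.
\end{defi}

It is immediate from the definition that
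\begin{equation}\label{eq:proj}
\int_{C(t)}g_0\circ h=\int_{h(C(t))}g_0,\qquad (\tilde h\circ h)(C(t))=\tilde h\bigl(h(C(t))\bigr),
\end{equation}
for any $g_0\in\C[z]$ and any right composition factor $\tilde h$ of $f_0$.

\begin{theo}[{\cite[Theorem~2.2]{ABM}}]\label{theo:main}
Let $f,g\in\C[z]$, and let $C(t)$ be a cycle of $f$. Consider representations by polynomials of the form
\begin{equation}\label{eq:rep}
g=g_1\circ h_1+\cdots+g_s\circ h_s,\qquad f=f_k\circ h_k\quad(k=1,\ldots,s).
\end{equation}
\begin{enumerate}
\item Let $C(t)$ be totally unbalanced. Then \eqref{eq:null} holds if and only if there is a representation \eqref{eq:rep} in which every $h_k(C(t))$ is trivial.
\item Let $C(t)$ be unbalanced. Then \eqref{eq:null} holds if and only if there is a representation \eqref{eq:rep} in which every $h_k(C(t))$ is trivial or balanced and satisfies $\int_{h_k(C(t))}g_k\equiv0$.
\end{enumerate}
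\end{theo}

The theorem is obtained by iterating the following statement. Throughout, $p$ denotes a prime.

\begin{prop}\label{prop:step}
Let $C(t)$ be an unbalanced cycle of a polynomial $f$ of degree $m>1$. There are polynomial decompositions $f=f_p\circ h_p$ with $\deg h_p>1$, one for each $p\mid m$, such that every solution $g$ of \eqref{eq:null} can be written as
\[
g=\sum_{p\mid m}g_p\circ h_p,\qquad g_p\in\C[z],\qquad \int_{h_p(C(t))}g_p\equiv0.
\]
\end{prop}

Besides basic algebra, the proofs use three textbook facts (see \cite[\S8]{F} for the first and \cite{vdW} for the others).
\begin{enumerate}
\item[(a)] The group $G_f$, acting by $z_i\mapsto z_{\sigma(i)}$, is the Galois group of $\C(z_1,\ldots,z_m)$ over $\C(t)$.
\item[(b)] (L\"uroth) Every field $K$ with $\C\subsetneq K\subset\C(z)$ is of the form $\C(h)$.
\item[(c)] For $l$ prime to $m$, there is an automorphism of $\Q(\epsilon)$ sending $\epsilon$ to $\epsilon^l$.
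\end{enumerate}

\section{Invariant matrices of a group containing a full cycle}\label{sec:matrices}

In this section $G$ is any group of permutations of $\Z_m=\Z/m\Z$ which contains $i\mapsto i+1$. Vectors and matrices are indexed by $\Z_m$, and $\ord x$ is the additive order of $x\in\Z_m$.

A complex matrix $A$ is \emph{invariant} if $A_{\sigma(i),\sigma(j)}=A_{i,j}$ for all $\sigma\in G$, that is, if it commutes with the permutation matrices of $G$. Linear combinations and products of invariant matrices are invariant. Let $T$ be the shift, $(Tv)_i=v_{i+1}$. An invariant matrix satisfies $A_{i+1,j+1}=A_{i,j}$, so that
\begin{equation}\label{eq:circ}
A=\sum_{x\in\Z_m}a_xT^x,\qquad A_{i,j}=a_{j-i}.
\end{equation}
In particular, invariant matrices commute with $T$ and with each other.

For $X\subset\Z_m$ put $T_X=\sum_{x\in X}T^x$. We call $X$ \emph{admissible} if $T_X$ is invariant and membership in $X$ depends only on the order of an element. Unions, intersections and differences of admissible sets are admissible. We write $X\triangle Y$ for the symmetric difference.

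\begin{lema}\label{lem:prime}
Let $X$ be admissible and let $p\mid m$. Let $Y$ be the set of all $y\in\Z_m$ such that $p\nmid\ord y$ and exactly one of the numbers $\ord y$ and $p\ord y$ is the order of an element of $X$. Then $Y$ is admissible, and $X\triangle Y$ is stable under translation by $m/p$.
\end{lema}

\begin{proof}
Multiplication by $p$ permutes the elements of any given order prime to $p$, and it divides all other orders by $p$. In particular $pY=Y$. The non-empty fibers $F_w=\{x:px=w\}$ are the cosets of the subgroup generated by $m/p$, and each has $p$ elements.

Consider such a fiber. If $p\mid\ord w$, all its elements have order $p\ord w$. If $p\nmid\ord w$, it has one element $y$ of order $\ord w$, and the others have order $p\ord w$. By the definition of $Y$, there are therefore two possibilities:
\begin{enumerate}
\item[(i)] $Y\cap F_w=\emptyset$, and $X\cap F_w$ is $\emptyset$ or $F_w$;
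\item[(ii)] $Y\cap F_w=\{y\}$, and $X\cap F_w$ is $\{y\}$ or $F_w\setminus\{y\}$.
\end{enumerate}
In both cases $X\triangle Y$ contains $F_w$ or is disjoint from it. This proves the second assertion.

Moreover, $|X\cap F_w|$ is prime to $p$ exactly in case (ii), that is, exactly when $w\in pY=Y$. Since the powers of $T$ commute, we have the entrywise congruence
\[
(T_X)^p\equiv\sum_{x\in X}T^{px}=\sum_{w\in\Z_m}|X\cap F_w|\,T^w\pmod p.
\]
Thus $T_Y$ has its ones precisely where the invariant matrix $(T_X)^p$ has entries prime to $p$. Hence $T_Y$ is invariant. Finally, membership in $Y$ depends only on the order, by definition.
\end{proof}

\begin{prop}\label{prop:split}
Let $E$ be an invariant matrix with rational entries such that $E^2=E$. There are a scalar $c$ and invariant matrices $A_p$ such that
\begin{equation}\label{eq:split}
E=cI+\sum_{p\mid m}A_p,\qquad T^{m/p}A_p=A_p.
\end{equation}
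\end{prop}

\begin{proof}
The matrices which can be written as in \eqref{eq:split} form a vector space $\mathcal L$.

First we show that $T_X\in\mathcal L$ for every admissible $X$, by induction on the least common multiple $e$ of the orders of the elements of $X$. If $e=1$, then $T_X$ is $0$ or $I$. Otherwise choose $p\mid e$, and take $Y$ as in Lemma~\ref{lem:prime}. Then
\begin{equation}\label{eq:step}
T_X=T_{X\triangle Y}+T_{X\cap Y}-T_{Y\setminus X},
\end{equation}
and the three sets on the right are admissible. The first term lies in $\mathcal L$ because $T^{m/p}T_{X\triangle Y}=T_{X\triangle Y}$. The orders of the elements of $Y$ divide $e$ and are prime to $p$, so the other two terms lie in $\mathcal L$ by induction.

Now write $E=\sum a_xT^x$ as in \eqref{eq:circ}. The vector $(\epsilon^{ki})_{i\in\Z_m}$ is an eigenvector of $E$ with eigenvalue $\lambda_k=\sum_xa_x\epsilon^{kx}$, so $\lambda_k\in\{0,1\}$. By Fourier inversion,
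\[
ma_x=\sum_{k\in\Z_m}\lambda_k\epsilon^{-kx}.
\]
The left side is rational. Applying (c), we get $a_x=a_{lx}$ for every $l$ prime to $m$. Any two elements of $\Z_m$ of the same order differ by such a factor $l$, so $a_x$ depends only on $\ord x$. As $E$ is invariant, each level set $X$ of $x\mapsto a_x$ is admissible. The matrix $E$ is a linear combination of the corresponding $T_X$, whence $E\in\mathcal L$.
\end{proof}

\begin{exam}
Take $m=6$ and $X=\{2,3,4\}$, with $G$ the group of translations. For $p=2$ we find $Y=\{0,2,4\}$, and \eqref{eq:step} reads $T_X=T_{\{0,3\}}+T_{\{2,4\}}-I$. For the set $\{2,4\}$ and $p=3$ we find $Y=\{0\}$. Altogether,
\[
T_X=-2I+(I+T^3)+(I+T^2+T^4).
\]
\end{exam}

\section{Invariant matrices and decompositions}\label{sec:decomp}

Let $f$ be a polynomial of degree $m>1$. Index its branches by $\Z_m$ in such a way that $G=G_f$ contains $i\mapsto i+1$. For $g\in\C[z]$, put
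\[
\bar g(t)=\bigl(g(z_i(t))\bigr)_{i\in\Z_m}.
\]
Since $z_0(t)$ is not constant, $\bar g$ determines $g$.

\begin{lema}\label{lem:poly}
If $A$ is invariant and $g\in\C[z]$, then $A\bar g=\bar q$ for some $q\in\C[z]$.
\end{lema}

\begin{proof}
Put $\varphi_i=\sum_jA_{i,j}\,g(z_j)$. Invariance gives $\sigma(\varphi_i)=\varphi_{\sigma(i)}$ for all $\sigma\in G_f$. Hence $\varphi_0$ is fixed by the stabilizer of $z_0$, and by (a) it lies in $\C(t,z_0)=\C(z_0)$. Every $z_j$ is integral over $\C[t]\subset\C[z_0]$, so $\varphi_0$ is integral over $\C[z_0]$. This ring is integrally closed, so $\varphi_0=q(z_0)$ with $q\in\C[z]$. Applying the shifts, we obtain $\varphi_i=q(z_i)$ for all $i$.
\end{proof}

\begin{lema}\label{lem:luroth}
Let $j\in\Z_m$, $j\neq0$. There is a polynomial $h$ with $\deg h>1$ such that every $q\in\C[z]$ satisfying $q(z_0(t))\equiv q(z_j(t))$ belongs to $\C[h]$. In particular, $f\in\C[h]$.
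\end{lema}

\begin{proof}
The rational functions $r$ with $r(z_0(t))\equiv r(z_j(t))$ form a field which contains $\C(f)$ but not $z$. By (b) it equals $\C(h)$, with $\deg h>1$. After composing $h$ with a M\"obius map, we may assume $h(\infty)=\infty$. Write $f=f_0\circ h$. Then $f_0(\infty)=\infty$, so a finite pole of $h$ would be a pole of $f$. Hence $h$ is a polynomial, and $h(\C)=\C$. Consequently, if $q=q_0\circ h$ is a polynomial, the rational function $q_0$ has no finite pole.
\end{proof}

\section{Tangential center problem for unbalanced cycles}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Since $C(t)$ is unbalanced, we can index the branches by $\Z_m$ so that $G_f$ contains $i\mapsto i+1$ and $\sum n_i\epsilon^i\neq0$. For $p\mid m$, let $f=f_p\circ h_p$ be the decomposition given by Lemma~\ref{lem:luroth} with $j=m/p$. Define
\[
W=\Bigl\{v\in\C^m:\ \sum_i n_iv_{\sigma(i)}=0\ \text{ for all }\sigma\in G_f\Bigr\}.
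\]
By analytic continuation, a polynomial $g$ solves \eqref{eq:null} if and only if $\bar g(t)\in W$ for all $t$ near $t_0$.

Let $E$ be the orthogonal projection onto $W$. It is invariant, because the permutation matrices of $G_f$ are unitary and preserve $W$. It has rational entries, because $W$ has a basis of rational vectors, and $E=B(B^{\top}B)^{-1}B^{\top}$ if these are the columns of $B$. So $E$ has the form \eqref{eq:split}.

Let us check that $c=0$. The vector $u=(\epsilon^i)_{i\in\Z_m}$ satisfies
\[
A_pu=A_pT^{m/p}u=\epsilon^{m/p}A_pu,
\]
and $\epsilon^{m/p}\neq1$. Thus $A_pu=0$ for every $p$, and $cu=Eu\in W$. But $u\notin W$, since $\sum n_i\epsilon^i\neq0$. Hence $c=0$.

Now let $g$ be a solution of \eqref{eq:null}. By Lemma~\ref{lem:poly}, $A_p\bar g=\bar q_p$ for some $q_p\in\C[z]$. Using $E\bar g=\bar g$ and $EA_p=A_pE$, we get
\[
\bar g=\sum_{p\mid m}\bar q_p,\qquad E\bar q_p=\bar q_p,\qquad T^{m/p}\bar q_p=\bar q_p.
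\]
The first equality says that $g=\sum q_p$. The second says that each $q_p$ solves \eqref{eq:null}. The third gives $q_p(z_{m/p}(t))\equiv q_p(z_0(t))$, so $q_p=g_p\circ h_p$ with $g_p\in\C[z]$, by Lemma~\ref{lem:luroth}. Finally, $\int_{h_p(C(t))}g_p\equiv0$ by \eqref{eq:proj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
In both parts the condition is sufficient, by \eqref{eq:proj} and linearity.

For necessity, we show by induction on $\deg f$ that, for any cycle $C(t)$, each solution $g$ has a representation as in (2). If $C(t)$ is trivial or balanced, take $s=1$ and $h_1(z)=z$. This includes the case $\deg f=1$.

Otherwise, write $g=\sum g_p\circ h_p$ as in Proposition~\ref{prop:step}. Since $\deg f_p<\deg f$, the inductive hypothesis applies to the solution $g_p$ for the cycle $h_p(C(t))$ of $f_p$. It gives
\[
g_p=\sum_kg_{p,k}\circ h_{p,k},\qquad f_p=f_{p,k}\circ h_{p,k},
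\]
where each cycle $h_{p,k}(h_p(C(t)))$ is trivial or balanced, and the integral of $g_{p,k}$ along it vanishes. Then
\[
g=\sum_{p,k}g_{p,k}\circ(h_{p,k}\circ h_p),\qquad f=f_{p,k}\circ(h_{p,k}\circ h_p),
\]
and by \eqref{eq:proj} this is the required representation. This proves (2).

If $C(t)$ is totally unbalanced, a projected cycle can be balanced only if it is trivial. The same representation then proves (1).
\end{proof}

\section{Concluding remarks}

The loop around infinity served only to supply an $m$-cycle in $G_f$. Hence Proposition~\ref{prop:step} remains true, with rational functions throughout, for any rational $f$ whose monodromy group contains an $m$-cycle $(i_1,\ldots,i_m)$ with $\sum n_{i_k}\epsilon^k\neq0$. One simply omits from Lemmas~\ref{lem:poly} and~\ref{lem:luroth} the verification that $q$, $h$ and $q_0$ are polynomials.

That the $n_i$ are integers is used only to make $E$ rational, and it cannot be dropped. For $f=z^m$ with $m\geq3$, take $z_i=\epsilon^it^{1/m}$ and $n_i=\epsilon^{-i}$. Then $\sum n_i=0$, $\sum n_i\epsilon^i\neq0$, and $g=z^{m-1}$ solves \eqref{eq:null}. Yet $g$ is not a sum of polynomials in non-linear right factors of $f$.

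For a balanced cycle one has $u\in W$, so $c=1$ in \eqref{eq:split}, and the argument above gives no reduction. That case lies outside Theorem~\ref{theo:main}; it is treated in \cite{GP} and \cite{ABM2}.

\end{document}
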